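\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\title{Quadratic Factors and the Moments of\\ Multiplicative Functions on $\R[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.~Sinclair proved that the real moment functions of a multiplicative
distance function are Pfaffians. We give a short proof of this theorem,
for even and odd degree, by integrating over the real quadratic factors
of a polynomial in place of its roots. When each is counted with the
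sign of a Jacobian, the ordered factorizations of a squarefree
polynomial of degree $N$ always add up to $\lfloor N/2\rfloor!$. A
moment function is therefore a single integral over independent
factors, and expanding the Jacobian gives the sum which defines the
Pfaffian. As an application we give a short derivation of Sinclair's
product formula for the reciprocal Mahler measure.
\end{abstract}

\section{Introduction}

The subject of this note is the averaging of multiplicative measures of
complexity over real polynomials. Following C.~Sinclair \cite{range},
we call $\Phi:\C[x]\to[0,\infty)$ a \emph{multiplicative distance
function} if it is continuous on each finite dimensional subspace,
vanishes only at $0$, and satisfies
\[
\Phi(cf)=|c|\,\Phi(f)\qquad\text{and}\qquad\Phi(fg)=\Phi(f)\Phi(g)
\]
for $c\in\C$ and $f,g\in\C[x]$. Its \emph{root function} is
$\phi(\gamma)=\Phi(x-\gamma)$. The basic example is Mahler's measure
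$\mu$, whose root function is $\max\{1,|\gamma|\}$.

Let $\PP_N$ be the set of monic real polynomials of degree $N$. The
non-leading coefficients identify $\PP_N$ with $\R^N$, and we write
$df$ for Lebesgue measure. For $N\ge1$ the \emph{real moment function}
of $\Phi$ is
\[
F_N(\Phi;s)=\int_{\PP_N}\Phi(f)^{-s}\,df,\qquad \Re(s)>N.
\]
S.-J.~Chern and J.~Vaaler \cite{cv} evaluated $F_N(\mu;s)$ in order to
count integer polynomials of bounded Mahler measure, and found an
unexpectedly simple product. The main theorem of \cite{range} exhibits
the structure behind their formula.

\subsection{The Structure of Real Moment Functions}

Fix $s$ with $\Re(s)>N$ and put $w=\phi^{-s}$. For $P,Q\in\C[x]$ of
degree less than $N$, let $\la P,Q\ra=\la P,Q\ra_\R+\la P,Q\ra_\C$,
where
\begin{align}
\la P,Q\ra_\R&=\int_{\R^2}w(x)w(y)\,P(x)Q(y)\,\sgn(y-x)\,dx\,dy,
\label{eq:real}\\
\la P,Q\ra_\C&=-2i\int_\C w(\bar\beta)w(\beta)\,P(\bar\beta)Q(\beta)\,
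\sgn\Im(\beta)\,d\lambda_2(\beta),\label{eq:complex}
\end{align}
and $\lambda_2$ is area measure. The Pfaffian of an antisymmetric
$2J\times2J$ matrix $U$ is
\begin{equation}\label{eq:pf}
\Pf U=\frac1{2^JJ!}\sum_{\tau\in S_{2J}}\sgn(\tau)
\prod_{j=1}^JU[\tau(2j-1),\tau(2j)].
\end{equation}

\begin{theorem}[C.~Sinclair]\label{thm:main}
Let $\Phi$ be a multiplicative distance function, let $\Re(s)>N$, and
put $J=\lfloor(N+1)/2\rfloor$. Given monic polynomials
$P_1,\dots,P_N\in\C[x]$ with $\deg P_n=n-1$, let $U$ be the
antisymmetric $2J\times2J$ matrix such that, for $j,k\le N$,
\[
U[j,k]=\la P_j,P_k\ra
\qquad\text{and, if $N$ is odd,}\qquad
U[j,N+1]=\int_\R w(x)P_j(x)\,dx.
\]
Then
\[
F_N(\Phi;s)=\Pf U.
\]
\end{theorem}

\subsection{Remarks on the Proof of Theorem~\ref{thm:main}}

The proof in \cite{range} has four stages:
\begin{enumerate}
\item[(i)] cut $\PP_N$ into pieces according to the number of real
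roots, and pass to root coordinates on each piece;
\item[(ii)] evaluate the multiple integral over the real roots, using
N.~G.~de Bruijn's Pfaffian for the sign of a Vandermonde determinant
\cite{db};
\item[(iii)] evaluate the multiple integral over the conjugate pairs,
by expanding a determinant and applying Fubini's Theorem;
\item[(iv)] reassemble the pieces, using an expansion of the Pfaffian
of a sum of two matrices.
\end{enumerate}
The same calculation governs the real Ginibre ensemble
\cite{averages}, and it has been streamlined in that setting (see
\cite{bf} for a survey). The shortest versions we know are those of
H.-J.~Sommers and W.~Wieczorek \cite[\S3]{sw} and of G.~Akemann,
M.~Kieburg and M.~Phillips \cite[\S3]{akp}. Both begin with the sum
produced by (i), carry out (ii) by integration over alternate
variables, and carry out (iv) by the binomial theorem. The first works
in a Grassmann algebra. The second arrives at an integral with one
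distributional weight for each pair of roots, a formula which amounts
to our Lemma~\ref{lem:factor} written in root coordinates.

Of these stages we keep only the easy calculation (iii), and we perform
it once. A real quadratic is treated as a single variable, whether or
not its roots are real. Stages (i), (ii) and (iv) are then replaced by
one change of variables, from a polynomial to its quadratic factors,
and the only combinatorial input is the sum $1-1+1-\cdots$. No
integration theorem for real roots, Pfaffian expansion or Grassmann
algebra is needed. The proof also accounts for a feature which is noted
with surprise in \cite{averages}, namely that the pieces in (i) leave
almost no trace in the answer. The two forms \eqref{eq:real} and
\eqref{eq:complex} are the two parts of one integral over the plane of
real quadratics.

The map which multiplies $M$ monic real quadratics has been used
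before, for another purpose. P.~Pushkar' \cite{pushkar} proved the
Fundamental Theorem of Algebra by showing that it has topological
degree $M!$ (see K.~Conrad's exposition \cite{conrad}, and \cite{bs}
for related degree arguments). Our contribution is the observation that
this degree yields Theorem~\ref{thm:main} directly. We obtain the
degree by an elementary count, so none of the results just cited is
assumed.

\subsection{An Example of a Moment Function}

The principal example in \cite{range} is the \emph{reciprocal Mahler
measure} $\rho(f)=\mu\bigl(x^{\deg f}f(x+1/x)\bigr)$, whose moment
functions control the number of reciprocal integer polynomials of
bounded Mahler measure.

\begin{theorem}[C.~Sinclair]\label{thm:rho}
For $\Re(s)>N$,
\[
F_N(\rho;s)=v_N\prod_{\substack{1\le n\le N\\ n\equiv N\bmod 2}}
\frac{s^2}{s^2-n^2},
\qquad\text{where}\qquad
v_N=\frac{2^N}{N!}\prod_{n=1}^N\Bigl(\frac{2n}{2n-1}\Bigr)^{N+1-n}.
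\]
\end{theorem}

We deduce this from Theorem~\ref{thm:main} in Section~\ref{sec:rho}.
As in \cite{range}, the calculation ends with a Cauchy determinant. We
work in the Chebyshev basis, which Sinclair and M.~Yattselev also use
for this weight \cite{sy}. This removes the binomial identities of
\cite{range}, and it gives the constant $v_N$, which is quoted there
from S.~DiPippo and E.~Howe \cite{dh}, along with the rest of the
formula.

\section{The Proof of Theorem~\ref{thm:main}}

\subsection{Definitions and Notation}

The function $\phi$ is continuous and positive, and
$\phi(\gamma)/|\gamma|=\Phi(1-x/\gamma)\to\Phi(1)=1$ as
$|\gamma|\to\infty$. Hence $|w(\gamma)|\le C(1+|\gamma|)^{-\Re(s)}$, so
\eqref{eq:real}, \eqref{eq:complex} and $\int_\R wP$ converge
absolutely when $\deg P,\deg Q<N$.

Put $M=\lfloor N/2\rfloor$. Let $\QQ_N=(\PP_2)^M$ if $N$ is even, and
$\QQ_N=(\PP_2)^M\times\PP_1$ if $N$ is odd. In either case $\QQ_N$ is a
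copy of $\R^N$, and multiplication is a polynomial map
\[
E:\QQ_N\to\PP_N,\qquad \bq=(q_1,\dots,q_J)\mapsto q_1\cdots q_J.
\]
For $j\le M$ write $\gamma_{2j-1},\gamma_{2j}$ for the roots of $q_j$,
and if $N$ is odd write $q_J=x-\gamma_N$. Let
$\Delta=\prod_{m<n}(\gamma_n-\gamma_m)$, and let $D$ be what remains of
this product when the differences within each quadratic are omitted:
\begin{equation}\label{eq:D}
D(\bq)=\frac{\Delta}{\prod_{j=1}^M(\gamma_{2j}-\gamma_{2j-1})}
=\prod_{1\le j<k\le J}q_k(\gamma_{2j-1})\,q_k(\gamma_{2j}).
\end{equation}
The last expression shows that $D(\bq)$ is real, and independent of the
order in which the roots of each $q_j$ are listed. Finally, if
$q\in\PP_2$ has distinct roots $\xi$ and $\eta$, put
\[
[P,Q](q)=\frac{P(\xi)Q(\eta)-P(\eta)Q(\xi)}{\eta-\xi}.
\]

\subsection{Steps in the Proof}

We use two changes of variables, which are justified in the next two
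subsections.

\begin{lemma}\label{lem:factor}
Let $G:\PP_N\to\C$ be a Borel function such that $(G\circ E)\,D$ is
integrable. Then $G$ is integrable, and
\[
\int_{\PP_N}G(f)\,df=\frac1{M!}\int_{\QQ_N}G(q_1\cdots q_J)\,D(\bq)\,d\bq.
\]
\end{lemma}

The point is that $D$ appears without an absolute value.

\begin{lemma}\label{lem:form}
If $\deg P,\deg Q<N$, then
\[
\la P,Q\ra=\int_{\PP_2}\Phi(q)^{-s}\,[P,Q](q)\,dq,
\]
and the integral converges absolutely.
\end{lemma}

Since $P_n$ is monic of degree $n-1$, Vandermonde's formula gives
\[
\Delta=\det[P_k(\gamma_n)]=\sum_{\tau\in S_N}\sgn(\tau)
\prod_{n=1}^NP_{\tau(n)}(\gamma_n).
\]
Average this sum over the interchanges of $\tau(2j-1)$ with $\tau(2j)$
for $j\le M$, and divide by the denominator in \eqref{eq:D}. For almost
every $\bq$ we obtain
\[
D(\bq)=\frac1{2^M}\sum_{\tau\in S_N}\sgn(\tau)\,
\bigl\{P_{\tau(N)}(\gamma_N)\bigr\}
\prod_{j=1}^M[P_{\tau(2j-1)},P_{\tau(2j)}](q_j),
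\]
where the factor in braces is present only when $N$ is odd. Now
multiply by $\Phi(q_1\cdots q_J)^{-s}=\prod_j\Phi(q_j)^{-s}$. Each term
becomes a product of integrable functions of the separate variables
$q_1,\dots,q_J$. By the two lemmas and Fubini's Theorem,
\begin{equation}\label{eq:sum}
F_N(\Phi;s)=\frac1{2^MM!}\sum_{\tau\in S_N}\sgn(\tau)\,
\bigl\{U[\tau(N),N+1]\bigr\}\prod_{j=1}^MU[\tau(2j-1),\tau(2j)].
\end{equation}

When $N$ is even, this is the definition \eqref{eq:pf} of $\Pf U$.
Suppose that $N$ is odd, so that $J=M+1$. A term of \eqref{eq:pf} is
unchanged by reversing a pair $(\tau(2j-1),\tau(2j))$ or by exchanging
two pairs, so the $2J$ possible positions of the index $N+1$ contribute
equally. We may therefore fix $\tau(N+1)=N+1$ and multiply by $2J$,
which turns \eqref{eq:pf} into \eqref{eq:sum}. This proves
Theorem~\ref{thm:main}.\qed

\subsection{The Proof of Lemma~\ref{lem:factor}}

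\emph{The Jacobian determinant of $E$ is $\pm D$.} If
$f=\prod_n(x-\gamma_n)$, then $\partial f/\partial\gamma_n$ takes the
value $-\delta_{mn}f'(\gamma_n)$ at $x=\gamma_m$. Thus a Vandermonde
matrix times the Jacobian matrix of the map from roots to coefficients
is diagonal, with determinant $\pm\Delta^2$, and so that map has
complex Jacobian determinant $\pm\Delta$. Apply this to $f$ and to each
$q_j$. Since $E$ is a polynomial map, we may differentiate it over
$\C$, and the chain rule for
$(\gamma_n)\mapsto\bq\mapsto f$ gives the quotient in \eqref{eq:D} up
to sign.

\medskip\noindent
\emph{Every squarefree $f\in\PP_N$ satisfies}
\begin{equation}\label{eq:count}
\sum_{E(\bq)=f}\sgn D(\bq)=M!.
\end{equation}
This is trivial for $N\le1$. For $N\ge2$, equation \eqref{eq:D} gives
\[
D(\bq)=g(\gamma_1)g(\gamma_2)\,D(q_2,\dots,q_J),
\qquad\text{where } g=f/q_1.
\]
By induction it suffices to show that the signs of
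$g(\gamma_1)g(\gamma_2)$ add up to $M$ as $q_1$ runs over the monic
real quadratic factors of $f$. A conjugate pair of roots contributes
$1$, because $g(\bar\beta)g(\beta)>0$. If $\alpha_1<\alpha_2<\cdots$
are the real roots of $f$, then the pair $\alpha_j<\alpha_k$
contributes $(-1)^{k-j-1}$, because $g$ changes sign at each root in
between. For fixed $k$, the sum of these signs over $j<k$ is $1$ if $k$
is even and $0$ if $k$ is odd. We thus collect $1$ from each conjugate
pair and $1$ from every second real root, which makes $M$ in all.

\medskip\noindent
\emph{The change of variables.} The polynomials which are not
squarefree form a null set, as do their preimages under $E$, since both
are zero sets of nonzero polynomials. Near a squarefree $f$ the roots
vary smoothly, so $E$ has finitely many smooth inverse branches, one
for each of the factorizations of $f$. The usual change of variables on
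each branch gives
\[
\int_{\QQ_N}h(\bq)\,|D(\bq)|\,d\bq=\int_{\PP_N}\ \sum_{E(\bq)=f}h(\bq)\,df
\]
for Borel $h$ such that $h\ge0$ or $hD$ is integrable. As $E$ is onto,
the choice $h=|G\circ E|$ shows that $G$ is integrable. The choice
$h=(G\circ E)\sgn D$, together with \eqref{eq:count}, gives the
lemma.\qed

\subsection{The Proof of Lemma~\ref{lem:form}}

On quadratics with real roots $x<y$ we have $dq=(y-x)\,dx\,dy$. On
quadratics with roots $\bar\beta,\beta$, where $\Im(\beta)>0$, the
coefficients are $-2\Re(\beta)$ and $|\beta|^2$, so
$dq=4\Im(\beta)\,d\lambda_2=-2i(\beta-\bar\beta)\,d\lambda_2$. In both
cases the denominator of $[P,Q]$ cancels, and the integral becomes
\begin{multline*}
\int_{x<y}w(x)w(y)\bigl(P(x)Q(y)-P(y)Q(x)\bigr)\,dx\,dy\\
-2i\int_{\Im(\beta)>0}w(\bar\beta)w(\beta)
\bigl(P(\bar\beta)Q(\beta)-P(\beta)Q(\bar\beta)\bigr)\,d\lambda_2(\beta).
\end{multline*}
These are the absolutely convergent integrals \eqref{eq:real} and
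\eqref{eq:complex}, folded along the diagonal and along the real axis
respectively.\qed

\section{The Proof of Theorem~\ref{thm:rho}}\label{sec:rho}

The roots of $x+1/x-2\cosh\zeta$ are $e^{\pm\zeta}$, so for $\Phi=\rho$
we have $w(2\cosh\zeta)=e^{-s\Re(\zeta)}$ when $\Re(\zeta)\ge0$. We
apply Theorem~\ref{thm:main} to the Chebyshev polynomials given by
\[
P_n(2\cosh\zeta)=\frac{\sinh n\zeta}{\sinh\zeta}.
\]
The polynomial $P_n$ is monic of degree $n-1$, and
$P_n(-x)=(-1)^{n-1}P_n(x)$. Since $w$ is even, negating the variables
of integration shows that $U[m,n]=0$ whenever $m\equiv n\bmod2$. The
only pairings which survive in \eqref{eq:pf} match $2j-1$ with
$2\pi(j)$ for some $\pi\in S_J$, and they carry the sign $\sgn(\pi)$.
Hence
\begin{equation}\label{eq:det}
F_N(\rho;s)=\det\bigl[U[2j-1,2k]\bigr]_{j,k=1}^J.
\end{equation}

\begin{lemma}\label{lem:entries}
If $m,n\le N$, with $m$ odd and $n$ even, then
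\[
\la P_m,P_n\ra=\frac4m\cdot\frac1{n^2-m^2}\cdot\frac{4ns^2}{s^2-n^2}
\qquad\text{and}\qquad
\int_\R wP_m=\frac4m\cdot\frac1{s^2-m^2}\cdot s^2.
\]
\end{lemma}

We first finish the proof of the theorem. Put $z_n=n^2$ for $n\le N$,
and put $z_{N+1}=s^2$. The outer factors in Lemma~\ref{lem:entries}
depend only on the row or only on the column of \eqref{eq:det}.
Removing them leaves Cauchy's determinant
\[
\det\Bigl[\frac1{z_{2k}-z_{2j-1}}\Bigr]_{j,k=1}^J
=\prod_{1\le k<n\le2J}(z_n-z_k)^{(-1)^{n-k}}.
\]
If $N$ is even, the factors of \eqref{eq:det} which involve $s$ are
$s^2/(s^2-n^2)$ for even $n\le N$. If $N$ is odd, these are multiplied
by $s^2\prod_{k\le N}(s^2-k^2)^{(-1)^k}$, which leaves the product of
$s^2/(s^2-n^2)$ over odd $n\le N$. In both cases the remaining factors
give
\[
\prod_{n=1}^N\Bigl(4\,n^{(-1)^n}\prod_{k=1}^{n-1}(n^2-k^2)^{(-1)^{n-k}}\Bigr)
=\prod_{n=1}^N\Bigl(4\prod_{r=1}^{2n-1}r^{(-1)^r}\Bigr)
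=\prod_{n=1}^N\Bigl(\frac2n\prod_{k=1}^n\frac{2k}{2k-1}\Bigr)=v_N.
\]
This proves Theorem~\ref{thm:rho}.\qed

\subsection{The Proof of Lemma~\ref{lem:entries}}

The substitution $x=2\cosh\zeta$ turns $P_k(x)\,dx$ into
$(e^{k\zeta}-e^{-k\zeta})\,d\zeta$. For $m$ odd, $0\le v\le\pi/2$ and
$k\le N$ it gives
\begin{equation}\label{eq:basic}
\int_0^{2\cos v}wP_m=\frac{2\cos mv}m
\qquad\text{and}\qquad
\int_2^\infty wP_k=\frac{2k}{s^2-k^2}.
\end{equation}
Thus $\int_\R wP_m=4/m+4m/(s^2-m^2)$, which is the second formula.

By parity, $\la P_m,P_n\ra_\R=4\int_{0<x<y}w(x)P_m(x)\,w(y)P_n(y)\,dx\,dy$.
We split the domain into the regions $y<2$, $x<2<y$ and $2<x$. On the
first two we use \eqref{eq:basic} and
$\int_0^{\pi/2}\cos mv\,\sin nv\,dv=n/(n^2-m^2)$. On the third the
substitution leaves a sum of four exponentials. The result is
\begin{equation}\label{eq:R}
\la P_m,P_n\ra_\R=\frac{16n}{m(n^2-m^2)}+\frac{16n}{m(s^2-n^2)}
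+\sum_{a,b}\frac{4\sgn(ab)}{(s-b)(2s-a-b)},
\end{equation}
where $a$ runs over $\pm m$ and $b$ runs over $\pm n$.

For $\la P_m,P_n\ra_\C$, the map $\beta\mapsto-\beta$ shows that the
two half planes contribute equally. We parametrize the upper one by
$\beta=2\cosh(u+iv)$ with $u>0$ and $0<v<\pi$, so that
$d\lambda_2=|2\sinh(u+iv)|^2\,du\,dv$. Since $b-a$ is odd,
\begin{equation}\label{eq:C}
\begin{split}
\la P_m,P_n\ra_\C
&=-4i\sum_{a,b}\sgn(ab)\int_0^\infty e^{(a+b-2s)u}\,du
\int_0^\pi e^{i(b-a)v}\,dv\\
&=\sum_{a,b}\frac{8\sgn(ab)}{(b-a)(2s-a-b)}.
\end{split}
\end{equation}
Because $(b-a)+2(s-b)=2s-a-b$, the sums in \eqref{eq:R} and
\eqref{eq:C} combine to give
\[
\sum_{a,b}\frac{4\sgn(ab)}{(b-a)(s-b)}=\frac{16mn}{(n^2-m^2)(s^2-n^2)}.
\]
Adding the first two terms of \eqref{eq:R}, we find
\[
\la P_m,P_n\ra
=\frac{16n\bigl((s^2-n^2)+(n^2-m^2)+m^2\bigr)}{m(n^2-m^2)(s^2-n^2)},
\]
which is the first formula.\qed

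\end{document}
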